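\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\Jord}{\mathrm{Jord}}
\newcommand{\re}{\mathrm{Re}\,}

\title{The exact order of the poles of Eisenstein series induced from the discrete spectrum of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Eisenstein series of a symplectic or odd orthogonal group induced from an arbitrary discrete automorphic representation $\Speh(\tau,a)\otimes\pi$ of a maximal Levi subgroup. We compute the exact order of their poles in the right half-plane. The Jordan blocks of $\pi$ cut the segment of the Speh representation into gaps. The order is the number of gaps that satisfy a condition on central $L$-values and local normalized intertwining operators. We also decide when the leading term is square integrable. M{\oe}glin treated the case $a=1$ under cohomological, regularity and multiplicity one hypotheses; none of these is needed here.
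\end{abstract}

\section{Introduction}

Let $k$ be a number field. Let $G$ be a symplectic group or the special orthogonal group of a quadratic space of odd dimension over $k$. Put $r_G=\wedge^2$ in the first case and $r_G=\mathrm{Sym}^2$ in the second. Cuspidal representations of general linear groups are normalized to have central character trivial on $\mathbb R_{>0}$. A number $x$ is \emph{good} for such a representation $\rho$ if $\rho$ is self-dual, $2x\in\mathbb Z$, and $2x$ is odd exactly when $L(s,\rho,r_G)$ has a pole at $s=1$.

We use one consequence of the endoscopic classification, for all groups in the Witt tower of $G$.

\medskip
(W) {\sl An irreducible square integrable automorphic representation $\pi$ has, almost everywhere, the Satake parameters of $\pi^{GL}=\times_{(\rho,b)\in\Jord(\pi)}\Speh(\rho,b)$, where the pairs $(\rho,b)$ are distinct and $(b-1)/2$ is good for $\rho$.}
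\medskip

This is due to Arthur \cite{Ar3} for split groups (see also \cite{AGIKMS,HD}) and to Ishimoto \cite{Ish} for the others.

Fix such a $\pi$, a cuspidal representation $\tau$ of $GL(d)$, an integer $a\ge1$ and $s_0\in\mathbb C$ with $\re s_0>0$. We study the Eisenstein series attached to $K$-finite standard sections of $\Speh(\tau,a)|\det|^s\rtimes\pi$. By \cite{MW1}, these are all the series induced from the discrete spectrum of a maximal Levi subgroup. Let $e$ be the largest order of their poles at $s_0$, and let $V$ be the space of coefficients of $(s-s_0)^{-e}$.

In \cite{Mo3}, M{\oe}glin determines $e$ and $V$ for $a=1$. She assumes that $k$ is totally real, that $\pi$ is cohomological, that the induced representation has regular integral infinitesimal character, and that a multiplicity one statement holds. Our aim is to find $e$ in all cases. Put
$$B=s_0-\tfrac{a-1}2,\qquad A=s_0+\tfrac{a-1}2,\qquad J=J(\pi)=\{\tfrac{b-1}2:(\tau,b)\in\Jord(\pi)\}.$$
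Suppose that $A$ is good for $\tau$. Put $x_0=\max(B-1,-B)$. Let $x_1<\dots<x_l$ be the elements of $J$ strictly between $x_0$ and $A$, and put $x_{l+1}=A$. We call the $l+1$ pairs $(x_i,x_{i+1})$ the \emph{gaps}.

If $x\ge0$ is good and $x\notin J$, the global intertwining operator at $s=0$ is an involution of the unitary representation $\Speh(\tau,2x+1)\rtimes\pi$. Let $U(x,\pi)$ be its space of fixed vectors. For an irreducible summand $\Pi$ of $U(x,\pi)$, put $\Pi^{GL}=\Speh(\tau,2x+1)\times\Speh(\tau,2x+1)\times\pi^{GL}$.

Let $(x,y)$ be a gap, let $\Pi$ be $\pi$ or such a summand, and put $\sigma=\Speh(\tau,y-x)$. As in \cite{Mo3}, we normalize with
$$r(s)=\frac{L(s,\sigma\times\Pi^{GL})}{L(s+1,\sigma\times\Pi^{GL})}\,\frac{L(2s,\sigma,r_G)}{L(2s+1,\sigma,r_G)}.$$
Let $\nu_v\in\mathbb Z$ be the order of vanishing at $s=(x+y+1)/2$ of the local operator $r_v(s)^{-1}M_v(s,\sigma_v,\Pi_v)$. Put
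$$\delta(x,y,\Pi)=\sum_{\substack{(\rho,b)\in\Jord(\pi)\\ b/2\in\{x+1,\dots,y\}}}\mathrm{ord}_{s=1/2}L(s,\tau\times\rho)+\sum_v\nu_v .$$
We say that the gap $(x,y)$ is \emph{open} in the following two cases, and only in these:
\begin{itemize}
\item $x\in J\cup\{-1/2\}$ and $\delta(x,y,\pi)=0$;
\item $x=-B\ge0$, $x\notin J$, and $\delta(x,y,\Pi)=0$ for some irreducible summand $\Pi$ of $U(x,\pi)$.
\end{itemize}
For the triples occurring here we shall see that almost all $\nu_v$ vanish and that $\delta\ge0$.

\medskip
{\bf Theorem A.} {\sl If $A$ is not good for $\tau$, the Eisenstein series are holomorphic at $s_0$. If $A$ is good, then $e$ is the number of open gaps.}

\medskip
{\bf Theorem B.} {\sl Suppose that $A$ is good. Then $V$ is square integrable if and only if all the gaps are open and neither $A$ nor $-B$ lies in $J$. If all the gaps are open and $B\ge1/2$, then $V$ is irreducible. It is then the tensor product of the images of the leading coefficients at $s_0$ of the operators $M_v(s,\Speh(\tau,a)_v,\pi_v)$.}
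\medskip

For $a=1$ there is one gap, $(s_0-1,s_0)$. The pole is then simple, the residue is irreducible, and the pole occurs exactly when $s_0-1\in J\cup\{-1/2\}$ and $\delta=0$. Under her hypotheses M{\oe}glin proves that every $\nu_v$ is non-negative. So $\delta=0$ means that no $L$-value and no local operator vanishes, which is her criterion. We neither prove nor use $\nu_v\ge0$ in general; this is why our criterion is stated with the sum $\delta$. For $a>1$ the order can be arbitrarily large, but all poles are simple if $\pi$ is cuspidal (see \ref{remarks}).

Earlier results for $a>1$ concern particular inducing data. Kudla and Rallis \cite{KR} and Hanzer \cite{Han} treat series induced from characters. Hegde \cite{Heg} treats the spherical vector when the inducing representation is trivial. Jiang, Liu and Zhang \cite{JLZ} list the possible poles when $\pi$ is cuspidal and generic. For general linear groups the answer is known \cite{MW1,GS}.

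We study Laurent coefficients through their cuspidal exponents, as in \cite{Mo2}. We are guided by the analogy with the $p$-adic discrete series of \cite{MT}. Sections 3 and 4 treat a single gap, using a truncated inner product. Section 5 shows that the contributions of different gaps add up without cancellation. The reason is that the residue attached to one gap has a logarithm in its constant term, and this logarithm raises the order of the next series by one.

\tableofcontents

\section{Notation and description of the constant terms}

\subsection{General notation}\label{notation}

A \emph{letter} is a representation $\rho(z)=\rho|\det|^z$, with $\rho$ cuspidal on $GL(d_\rho)$ and $z\in\mathbb C$. A \emph{word} is a finite sequence of letters. The \emph{segment} $[\alpha,\beta]_\rho$ is the word $\rho(\alpha)\rho(\alpha+1)\cdots\rho(\beta)$; we omit $\rho$ when it is $\tau$. The same symbol denotes $\Speh(\rho,\beta-\alpha+1)|\det|^{(\alpha+\beta)/2}$, whose only cuspidal constant term lies along this word. A segment is positive, null or negative according to the sign of $\re(\alpha+\beta)$. A \emph{block} is a segment $[-x,x]_\rho$ with $x\ge0$ good for $\rho$.

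Let $w=\rho_1(z_1)\cdots\rho_m(z_m)$, and let $\varphi$ be an automorphic form on a group of the tower. Take its normalized constant term along the standard parabolic subgroup with Levi factor $\prod GL(d_{\rho_i})\times G'$. Let $c_w\varphi$ be the part that is cuspidal of type $\rho_i$, with exponent $z_i$, on the $i$-th factor. It lies in the representation induced from $w\otimes\mathbb C[\ell_1,\dots,\ell_m]\otimes\mathcal A(G')$, where $\ell_i=\log|\det|$ on the $i$-th factor.

The operators $D_i=\partial/\partial\ell_i$ commute with the group action. We call $c_w\varphi$ \emph{log-free} if they all kill it. The forms on $G'$ occurring in the values of $c_w\varphi$ are its \emph{remainders}. We say that $\varphi$ \emph{has the word} $w$ if $c_w\varphi\neq0$. It has the word $ww'$ if and only if some remainder has the word $w'$.

We call $\varphi$ \emph{tempered} if $\re\sum d_{\rho_i}z_i\le0$ for all its non-empty words. It is square integrable if and only if all these inequalities are strict \cite[I.4.11]{MW2}.

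A multiset of letters is the \emph{support} of $\varphi$ if, at almost all places, $\varphi$ is a generalized Hecke eigenvector for the Satake parameter of their isobaric sum. By \cite{JS} and (W), the support is unique, and that of a remainder of $c_w\varphi$ is obtained by removing the letters of $w$ and their duals.

A \emph{discrete space} is a sum of irreducible square integrable representations having the same set $\Jord$. Until the end of Section 4, $\pi$ may be any discrete space.

The Casimir operator $\Omega$ acts semisimply on square integrable forms. Let $\sigma$ be a segment with centre $s\ne0$, and consider the forms induced from $\sigma\otimes\mathbb C[\ell]\otimes\pi$. On them
\begin{equation}\label{casimir}
\Omega=\Omega'+\kappa(s+\partial/\partial\ell)^2,
\end{equation}
where $\kappa\ne0$ and $\Omega'$ is semisimple and commutes with $\partial/\partial\ell$. So the eigenvectors of $\Omega$ in this space are log-free.

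\subsection{The Langlands lemma for words}

The following lemma is a form of the argument in \cite[\S6]{Fr}.

\begin{lem}\label{langlands}
(i) A non-zero form $\varphi$ has a word $\sigma_1\cdots\sigma_m$ with a non-zero square integrable remainder, where the $\sigma_i$ are segments whose centres have real parts $s_1\ge\dots\ge s_m\ge0$. One can take $m\ge1$ if $\varphi$ is not square integrable, and $s_1>0$ if it is not tempered.

(ii) A non-zero form on a general linear group, with a single central exponent, has a cuspidal constant term along a word $\sigma_1\cdots\sigma_m$ with $s_1\ge\dots\ge s_m$. One can take $m\ge2$ if it is not square integrable modulo the centre.
\end{lem}

Let $\lambda$ be the real part of a cuspidal exponent, and let $\lambda^+$ be the nearest point of the closed positive chamber. Call a \emph{cut} any end of a letter at which the partial sums of $\lambda$ and $\lambda^+$ agree. Choose the exponent with $\|\lambda^+\|$ maximal, and then with as many cuts as possible. The cuts define a parabolic subgroup $Q$, and $\lambda^+$ is the projection of $\lambda$ to $\mathfrak a_Q^*$.

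Let $\lambda'$ be the real part of a cuspidal exponent of $\varphi_Q$ with the same projection. Then $\langle\lambda',\lambda^+\rangle=\|\lambda^+\|^2$, so the first maximality gives $\lambda'^+=\lambda^+$. The partial sums of $\lambda'-\lambda^+$ are therefore $\le0$. By the second maximality they are $<0$ at the ends of letters other than the cuts of $Q$. Hence this part of $\varphi_Q$ is square integrable modulo the centre of the Levi factor. The description of the discrete spectrum of $GL$ in \cite{MW1} gives the lemma.

\medskip
We record two consequences.

(L1) {\sl If a tempered (resp.\ square integrable) form has the word $w$, the letters of $w$ can be partitioned into non-positive (resp.\ negative) segments.} Apply (ii) to the general linear factor of the constant term along a maximal parabolic subgroup, keeping the cuspidal support $w$. The form then has the word $\sigma_1$, and the other centres are no larger.

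(L2) {\sl The support of a non-zero tempered form is a sum of distinct blocks and of pairs $\sigma+\sigma^\vee$ with $\sigma$ null. If all its letters are good, it is a sum of blocks, in a unique way. In that case the form is square integrable if no block is repeated; otherwise it is not, and it has a repeated block as a word.} This follows from (i) and (W).

\subsection{Words of a square integrable representation}

Compare the next lemma with the necessary conditions for non-cuspidality in \cite{Mo2}.

\begin{lem}\label{first}
(i) If $\pi$ has the word $\tau(-y)$, then $y>0$, $y\in J$, and $c_{\tau(-y)}$ is log-free on $\pi$. The remainders are tempered.

(ii) Let $-1/2\le x<y$ be good, with no element of $J$ strictly between them. Then $c_{[-y,-x-1]}$ is log-free on $\pi$. If $x\in J$, so is $c_{[-y,x]}$, and these two maps vanish together.
\end{lem}

Suppose that a remainder is not tempered. Then $\pi$ has a word $\tau(-y)[\alpha,\beta]_\rho$ with $\alpha+\beta>0$, and $\alpha+\beta$ is an integer because the letters of $\pi$ are good. A negative segment containing $\rho(\beta)$ contains $\rho(-\beta)$ and $\rho(-\beta-1)$. Neither lies in $[\alpha,\beta]_\rho$, and only one other letter is available. This contradicts (L1).

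So the remainders are tempered and their support is a sum of blocks. This forces $y\in J$, the block $[-y,y]$ being replaced by $[1-y,y-1]$, which is empty if $y=1/2$. If $y-1\notin J$, the remainders form a discrete space and \eqref{casimir} shows that $c_{\tau(-y)}$ is log-free.

Suppose that $y-1\in J$. By (L2), $c_{[1-y,y-1]}$ is injective on the remainders, and its own remainders are square integrable. The letters of $[-y,y-1]$ cannot be split into two or more negative segments. By Lemma \ref{langlands}(ii), the constant term of $\pi$ with this cuspidal support on the general linear factor is square integrable modulo the centre. Its centre is $-1/2$, so it is log-free by \eqref{casimir}. By the injectivity just noted, $D_1c_{\tau(-y)}=0$ on $\pi$.

This proves (i). Part (ii) follows by applying the same steps to the letters $\tau(-y),\dots,\tau(-x-1)$ in turn.

\subsection{Constant terms of Eisenstein series}\label{constant}

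Let $\Delta=[B,A]$ and let $\Pi$ be a representation realized in automorphic forms. Write $E(t,\Delta,\Pi)$ for the Eisenstein map on $\Delta|\det|^t\rtimes\Pi$, sections being identified by restriction to $K$. We take from \cite{BL} its meromorphic continuation, its functional equations and the formula for its constant terms.

Let $e(\Delta,\Pi)$ be the order of its pole at $t=0$. If $e(\Delta,\Pi)\le m$, the coefficient of $t^{-m}$ is an equivariant map, whose image we denote by $V^{(m)}(\Delta,\Pi)$. For $m=e(\Delta,\Pi)$ we write $V(\Delta,\Pi)$.

The constant term formula expresses $c_wE(t,\Delta,\Pi)$ as a sum over the ways of writing $w$ as a shuffle of three words, possibly empty:
$$[B,z],\qquad [-A,-z'-1]\quad(z\le z'),\qquad\text{a word of }\Pi.$$
On such a term, $D_i$ acts by $t$ if the $i$-th letter comes from the first word and by $-t$ if it comes from the second. Otherwise it acts through the corresponding operator on the constant term of $\Pi$.

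The term in which all of $w$ comes from $\Pi$ is obtained in three steps. One applies $c_w$ to $\Pi$, then the standard operator $R(t)$ moving $\Delta|\det|^t$ to the right of $w$, then the Eisenstein map of the smaller group.

\begin{lem}\label{pass}
Let $w$ be a word in the letters $\tau(B-1),\tau(B-2),\dots$, in which $\tau(B-1)$ occurs $\epsilon$ times. Let $\lambda$ be $c_w$ or $D_1c_w$. Suppose that $\lambda$ is non-zero and log-free on $\Pi$, and let $X$ be its space of remainders. Then $R(t)\circ\lambda$ has a pole of order exactly $\epsilon$ on $\Delta\rtimes\Pi$. The term of $\lambda E(t,\Delta,\Pi)$ in which $w$ comes from $\Pi$ has a pole of order $\epsilon+e(\Delta,X)$, and the remainders of its leading coefficient span $V(\Delta,X)$.
\end{lem}

On vectors spherical outside a large finite set $S$ of places, $R(t)$ is the product of the local operators in $S$ and of the scalar
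$$\prod_{\tau(z)\in\Delta,\ \tau(z')\in w}\frac{L^S(z-z'+t,\tau\times\tau^\vee)}{L^S(z-z'+1+t,\tau\times\tau^\vee)}.$$
Since $z-z'\ge1$, the scalar has a pole of order $\epsilon$. The local operators are holomorphic, because the exponents of $\tau_v$ have absolute value $<1/2$ \cite{JS}. By Lemma \ref{onto}, the leading coefficient followed by evaluation at $1$ maps $\Delta\rtimes\Pi$ onto $w\otimes(\Delta\rtimes X)$. The assertions follow.

\begin{lem}\label{key}
Let $\Delta=[B,A]$ be positive and let $w=[\alpha,\beta]_\rho$ be positive or null. Then $c_wE(t,\Delta,\pi)=0$ unless $w$ is the concatenation $[\alpha,B-1][B,\beta]$, with $[B,\beta]$ a non-empty initial part of $\Delta$. In that case there is only one term, in which $[\alpha,B-1]$ comes from $\pi$. If $\alpha=B$, its pole has order $e([\beta+1,A],\pi)$, read as $0$ when $\beta=A$.
\end{lem}

By (L1) the last letter of $w$ does not come from $\pi$. It does not come from $[-A,-B]$ either, since $w$ would then be negative. So $[B,\beta]$ comes from $\Delta$. If another letter came from $[-A,-B]$, we would have $\alpha=-A$ and $\beta=A$; but then all of $\Delta$ has already been used.

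If $\alpha=B$, the term is $E(t,[\beta+1,A],\pi)$ composed with the restriction map from $\Delta\rtimes\pi$ to $w\otimes([\beta+1,A]\rtimes\pi)$. This map is onto, which proves the lemma. In particular $e(\Delta,\pi)\ge0$.

\subsection{The series in two variables}\label{two}

The singularities of an Eisenstein series lie on root hyperplanes \cite{BL}. The order along such a hyperplane is that of the corank one series attached to the root. Indeed, a functional equation makes the root simple, and the operator involved is regular and invertible at a generic point of the hyperplane. Far out on the hyperplane, the series is then the convergent Eisenstein series built from the corank one series, and this construction is injective.

Let $\Delta=[B,A]$ be good, meaning that $A$ is good for $\tau$. Cut it into non-empty segments $\Delta_1=[B,y]$ and $\Delta_2=[y+1,A]$ with $B+y\ge0$. Let $F(u,t)$ be the Eisenstein map on $\Delta_2|\det|^t\times\Delta_1|\det|^u\rtimes\pi$.

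Speh representations are iterated residues of cuspidal series \cite{MW1}. Hence the corank one series for $t=u$ has a simple pole, and its residue gives a surjection $p$ onto $\Delta\rtimes\pi$. The corank one series for $t=-u$ is holomorphic at the origin if $B+y>0$, and has a simple pole if $B+y=0$.

\begin{lem}\label{sub}
(i) Suppose that $B+y>0$ and that $e_i=e(\Delta_i,\pi)$ is finite for $i=1,2$. Put $V_1=V(\Delta_1,\pi)$. Then $e(\Delta,\pi)\le e_1+e_2$, $e(\Delta_2,V_1)\le e_2+1$, and
$$V^{(e_1+e_2)}(\Delta,\pi)=V^{(e_2+1)}(\Delta_2,V_1).$$
(ii) Suppose that $B+y=0$ and $e(\Delta_2,\pi)\le m$. Let $U$ be the image of $E(0,\Delta_1,\pi)$. Then $(t^2-u^2)t^mF(u,t)$ is holomorphic at the origin, $e(\Delta,\pi)\le m+1$, $e(\Delta_2,U)\le m+2$, and
$$V^{(m+1)}(\Delta,\pi)=V^{(m+2)}(\Delta_2,U).$$
\end{lem}

In (i), the function $(t-u)u^{e_1}t^{e_2}F(u,t)$ is holomorphic at the origin. Its restriction to $u=t$ is $t^{e_1+e_2}E(t,\Delta,\pi)\circ p$. Its restriction to $u=0$ is $t^{e_2+1}E(t,\Delta_2,V_1)$ composed with a surjection. We compare the two values at the origin.

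The proof of (ii) is the same, since series induced from discrete data are holomorphic on the imaginary axis. There the restriction to $u=t$ is $2t^{m+1}E(t,\Delta,\pi)\circ p$.

\section{Description of the residues in the case of one gap}

\subsection{The unitary series}\label{unitary}

Let $x\ge0$ be good, with $x\notin J$. The argument of Lemma \ref{key} gives
\begin{equation}\label{twoterms}
c_{[-x,x]}E(u,[-x,x],\pi)f=e^{u\ell}f+e^{-u\ell}M(u)f,\qquad \ell=\textstyle\sum\ell_i.
\end{equation}
Together with the functional equation, this shows that $c_{[-x,x]}$ identifies the image of $E(0,[-x,x],\pi)$ with the fixed space $U(x,\pi)$ of $M(0)$. From now on $U(x,\pi)$ denotes this image. It is semisimple. On it, $c_{[-x,x]}$ is injective and log-free, with remainders in $\pi$.

Let $P_j$ be the maximal parabolic subgroup with factor $GL(j)$. By an \emph{exponent along} $P_j$ we mean a number $\eta$ such that the centre of $GL(j)$ acts on a part of the constant term with exponent $|\det|^{\eta/j}$. The constant term formula gives two more facts.

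(U1) The exponents of $U(x,\pi)$ along the $P_j$ have negative real part, except for the part given by $c_{[-x,x]}$, for which $j=(2x+1)d$.

(U2) For $z\ne x$, the map $c_{\tau(-z)}$ is log-free on $U(x,\pi)$, and it vanishes unless $z\in J$. This uses Lemma \ref{first}(i).

\subsection{Position and order of the poles}

\begin{lem}\label{bad}
If $\Delta=[B,A]$ is positive and not good, then $e(\Delta,\pi)=0$.
\end{lem}

We use induction on the length of $\Delta$. Let $\varphi\neq0$ be a polar coefficient. If $\varphi$ is not tempered, it has a positive segment $[\alpha,\beta]$ as a word, and Lemma \ref{key} applies. The case $\alpha=B$ is excluded by induction. The other case is excluded because $\tau(\alpha)$ is not a letter of $\pi$.

So $\varphi$ is tempered. By (L2), the letters $\tau(z)$ of its support with $z\in A+\mathbb Z$ come from pairs $\sigma+\sigma^\vee$ of null segments. If this line of letters is not self-dual, they are exactly the letters of $\Delta$, whose real parts have positive sum. If it is self-dual, each would have even multiplicity, whereas $\tau(A)$ occurs once. Both cases are impossible.

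\medskip
We call a good positive segment $\Delta=[B,y]$ \emph{elementary} if no element of $J$ lies strictly between $x=\max(B-1,-B)$ and $y$.

\begin{prop}\label{elem}
Let $\Delta=[B,y]$ be elementary.

(i) We have $e(\Delta,\pi)\le1$, and $V=V^{(1)}(\Delta,\pi)$ is tempered. If $B\ge1$ and $x\notin J$, then $e(\Delta,\pi)=0$.

(ii) If $-B\in J$, then $e([B,y],\pi)=e([1-B,y],\pi)$.

(iii) Suppose that $-B\notin J$ and $V\ne0$. If $y\notin J$, then $V$ is a discrete space. If $y\in J$, the remainders of $c_{[-y,y]}V$ form a discrete space $\pi'$, and $V\subset U(y,\pi')$. Moreover $y\notin J(\pi')$, and $J(\pi')$ agrees with $J$ above $y$.
\end{prop}

We prove (i) by induction on the length. Suppose that a polar coefficient has a positive segment $[\alpha,\beta]$ as a word, and apply Lemma \ref{key}. If $\alpha=B$, then $x<\beta<y$ and $e([\beta+1,y],\pi)>0$. This contradicts the induction hypothesis, as $\beta\notin J$. If $\alpha<B$, then $\pi$ has the word $[\alpha,B-1]$, which must be negative. So $-\alpha\in J$ and $x<-\alpha<\beta\le y$, again a contradiction. Hence all polar coefficients are tempered.

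If they are not all zero, their support is a sum of blocks. For $B\le1/2$ it is obtained from that of $\pi$ by adding $[-y,y]$ and $[-x,x]$. For $B\ge1$ it is obtained by adding $[-y,y]$ and removing $[-x,x]$, which requires $x\in J$.

If no block is repeated, the polar coefficients are square integrable. On an irreducible summand of $\pi$, the eigenvalue of $\Omega$ on the series has non-zero derivative at $t=0$. A pole of order $\ge2$ would then contradict the semisimplicity of $\Omega$.

Otherwise, by (L2), a non-zero polar coefficient has the word $[-y,y]$, or $-B\in J$ and it has the word $[B,-B]$. By Lemma \ref{key}, the constant term along $[-y,y]$ is $R(t)$ applied to $c_{[-y,B-1]}\pi$. The latter is log-free by Lemma \ref{first}(ii). By Lemma \ref{pass}, this constant term is zero or has a simple pole with log-free residue. The constant term along $[B,-B]$ has a pole of order $e([1-B,y],\pi)\le1$. This proves (i).

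In (ii), the last sentence gives the inequality $\ge$. It also gives equality if $V$ has the word $[B,-B]$. If $V\neq0$ has the word $[-y,y]$, then $\pi$ has the word $[-y,-x-1]$, hence the word $[-y,x]$ by Lemma \ref{first}(ii). Then $c_{[-y,y]}E(t,[x+1,y],\pi)$ has a pole, by Lemmas \ref{key} and \ref{pass}. This proves (ii).

In (iii), everything except the inclusion $V\subset U(y,\pi')$ follows from (L2) and the description of the support. By \cite[Theorem 14]{Fr}, a tempered form is a finite sum of derivatives, at imaginary points, of Eisenstein series induced from discrete data. For $\varphi\in V$ the only repeated block is $[-y,y]$. So
$$\varphi=\mathrm{Res}_{u=0}\,E(u,[-y,y],\pi'')f(u),$$
where $\pi''\supset\pi'$ is a discrete space and $f(u)$ is a Laurent polynomial. Put $g(u)=f(u)-M(-u)f(-u)$. The functional equation and \eqref{twoterms} give
$$2\varphi=\mathrm{Res}_{u=0}\,E(u,[-y,y],\pi'')g(u),\qquad c_{[-y,y]}\varphi=\mathrm{Res}_{u=0}\,e^{u\ell}g(u).$$
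We saw that $c_{[-y,y]}\varphi$ is log-free. So $g$ has at most a simple pole, with residue $c_{[-y,y]}\varphi$. Thus $2\varphi=E(0,[-y,y],\pi')c_{[-y,y]}\varphi$, and the proof is complete.

\section{Identification of the poles in the case of one gap}

In this section $\Delta=[B,y]$ is elementary. By Proposition \ref{elem} only two cases remain.
\begin{itemize}
\item $B\ge1/2$ and $x\in J\cup\{-1/2\}$. We put $\Pi=\pi$ and $\mu=1$.
\item $B\le0$ and $x\notin J$. We put $\Pi=U(x,\pi)$ and $\mu=2$.
\end{itemize}
In both cases $e([x+1,y],\Pi)\le\mu$ and
$$V:=V^{(1)}(\Delta,\pi)=V^{(\mu)}([x+1,y],\Pi).$$
In the second case this is Lemma \ref{sub}(ii) with $m=0$.

Put $h=1$ if $y\in J$ and $h=0$ otherwise. Put $w=[-y,-x-1]$, and let $M(t)$ be the global intertwining operator on $[x+1,y]|\det|^t\rtimes\Pi$. Then
\begin{equation}\label{EM}
D_1^hc_wE(t,[x+1,y],\Pi)=(-t)^hM(t).
\end{equation}
Indeed, every other term of the constant term involves a word $[-z,-x-1]$ of $\Pi$ with $x<z\le y$. By Lemma \ref{first} and (U2), this requires $z=y$ and $h=1$, and then $D_1$ kills the term.

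So $M(t)$ has a pole of order at most $\mu+h$, and $D_1^hc_w$ is log-free on $V$, with remainders in $\Pi$.

\begin{prop}\label{inj}
The map $D_1^hc_w$ is injective on $V$. Consequently $e(\Delta,\pi)=1$ if and only if $M(t)$ has a pole of order $\mu+h$.
\end{prop}

The proof occupies the next two subsections.

\subsection{The case of a single letter}

Suppose that $y=x+1$. Fix $f$ and write $E(t)=E(t,\tau(y),\Pi)f$. Let $\varphi$ be the coefficient of $t^{-\mu}$, and suppose that $\varphi\neq0$. We study
$$I(t,T)=\langle\Lambda^TE(t),\varphi\rangle,$$
where $\Lambda^T$ is Arthur's truncation operator and $T=(T_1,\dots,T_N)$ is sufficiently regular. We use the coordinates $\varpi_j=T_1+\dots+T_j$ and put $\partial_j=\partial/\partial\varpi_j$. The \emph{polynomial part} of an exponential polynomial in $T$ is its term of exponent $0$. We need two facts.

\emph{The exponents.} Every automorphic form is a linear combination of Laurent coefficients of cuspidal Eisenstein series \cite[Corollary 1, p.~236]{Fr}. For two cuspidal series with parameters $\lambda,\lambda'$, Langlands' formula \cite[Lemma 4.2]{Ar1} writes the truncated inner product as a sum of exponentials $e^{\langle s\lambda+s'\bar\lambda',T\rangle}$ with meromorphic coefficients. Here $s$ and $s'$ are Weyl elements. Hence
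$$I(t,T)=\sum c_{\xi^0,\xi^1}(t,T)\,e^{\langle\xi^0+t\xi^1,T\rangle},$$
a finite sum whose coefficients are polynomial in $T$ and meromorphic in $t$. Each $\xi^1$ has the form $\pm(0,\dots,0,1^d,0,\dots,0)$.

\emph{The derivatives.} Let $M_j$ be the Levi factor of $P_j$. For automorphic forms $\varphi_1,\varphi_2$ and suitable measures,
\begin{equation}\label{deriv}
\partial_j\langle\Lambda^T\varphi_1,\varphi_2\rangle=\int_K\int_{\substack{M_j(k)\backslash M_j(\mathbb A)\\ \log|\det|=\varpi_j}}\Lambda^{T,P_j}\varphi_{1}(mk)\,\overline{\varphi_{2,P_j}(mk)}\,\delta_{P_j}(m)^{-1}\,dm\,dk .
\end{equation}
To see this, use the functions $\Gamma_Q$ of \cite[\S2]{Ar2}, which give
$$\Lambda^{T+X}\varphi_1(g)=\sum_Q\ \sum_{\gamma\bmod Q(k)}\Lambda^{T,Q}\varphi_1(\gamma g)\,\Gamma_Q(H(\gamma g)-T,X).$$
For small $X$ in the positive chamber, $\Gamma_Q(\cdot,X)$ is bounded and supported in a ball of radius $O(\|X\|)$ in $\mathfrak a_Q$. For $Q=P_j$ it is the characteristic function of $0<\varpi_j(H)\le\varpi_j(X)$. So only the $P_j$ contribute to first order, and \eqref{deriv} follows.

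By \eqref{deriv}, if $\xi$ is an exponent of $\partial_j\langle\Lambda^T\varphi_1,\varphi_2\rangle$, then $\xi_1+\dots+\xi_j=\eta_1+\bar\eta_2$, where $\eta_i$ is an exponent of $\varphi_i$ along $P_j$.

\medskip
We claim that a non-zero term of $I$ with $\xi^0=0$ has $\xi^1=(1^d,0,\dots,0)$. Suppose not. If $\xi^1$ begins with zeros, let $j$ be their number; if it begins with $-1$, let $j=d$. In both cases $\xi^1_j\ne\xi^1_{j+1}$, with the convention $\xi^1_{N+1}=0$. So the term survives in $\partial_jI$.

The exponents of $E(t)$ along $P_j$ are of the form $\epsilon d(y+t)+\eta$, with $\epsilon\in\{0,\pm1\}$ and $\re\eta\le0$. When $\epsilon=0$, the number $\eta$ is an exponent of $\Pi$ along $P_j$. Comparing coefficients of $t$, we find that $\epsilon\in\{0,-1\}$ and
$$\epsilon dy+\eta+\bar\eta'=0$$
for an exponent $\eta'$ of $\varphi$ along $P_j$. As $\varphi$ is tempered, $\epsilon=0$ and $\re\eta=\re\eta'=0$. By (U1) applied to $\Pi$, we get $\mu=2$ and $j=(2y-1)d$. By Proposition \ref{elem}(iii) and (U1) applied to $\varphi$, we get $h=1$ and $j=(2y+1)d$. This contradiction proves the claim.

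Write $c(t,T)e^{t\varpi_d}$ for the one term with $\xi^0=0$. Its Laurent coefficients are the polynomial parts of those of $I$. So $c$ has a pole of order at most $\mu$, and its coefficient of $t^{-\mu}$ is the polynomial part $p(T)$ of $\langle\Lambda^T\varphi,\varphi\rangle$.

Now apply \eqref{deriv} with $j=d$. The only part of $E(t)_{P_d}$ with $\epsilon=1$ is the section $f$ itself. Hence
$$(t+\partial_d)c(t,T)=q(T),\qquad\text{that is,}\qquad c(t,T)=\sum_{i\ge0}\frac{(-\partial_d)^iq(T)}{t^{i+1}}.$$
Here $q$ is the polynomial part of the integral \eqref{deriv} formed with $f$ at $t=0$ and $c_{\tau(-y)}\varphi$.

If $h=0$, then $\varphi$ is square integrable and $p=\|\varphi\|^2\ne0$. So $q\ne0$, and $c_{\tau(-y)}\varphi\ne0$.

If $h=1$, put $j_0=(2y+1)d$. By \eqref{deriv} and (U1), $\partial_jp=0$ for $j\ne j_0$, while $\partial_{j_0}p$ is a positive multiple of $\|c_{[-y,y]}\varphi\|^2$. Thus $p$ is a non-constant affine function of $T_1+\dots+T_{j_0}$. Suppose that $D_1c_{\tau(-y)}\varphi=0$. Since $f$ is cuspidal on $GL(d)$, the polynomial $q$ then depends only on $T_{d+1},\dots,T_N$. The same holds for $c$ and for $p$, which is a contradiction. This proves the proposition for $y=x+1$.

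\subsection{Descent to the case of a single letter}

Suppose that $y>x+1$ and $V\ne0$. As $y-1\notin J$, we have $e(\tau(y),\pi)=0$. By Lemma \ref{sub}(i), the space $V'=V^{(1)}([B,y-1],\pi)$ is non-zero and $V=V^{(1)}(\tau(y),V')$.

By Proposition \ref{elem}, $V'$ is a discrete space. We have $y-1\in J(V')$, and $y\in J(V')$ exactly when $h=1$. By the case of a single letter, $D_1^hc_{\tau(-y)}$ is injective on $V$, with remainders in $V'$. By induction on $y$, the map $c_{[1-y,-x-1]}$ is injective on $V'$. So $D_1^hc_w$ is injective on $V$. The second assertion of the proposition follows from \eqref{EM}.

\subsection{The normalizing factor and its poles}

\begin{thm}\label{onegap}
Let $\pi$ be irreducible and $\Delta$ elementary. Then $e(\Delta,\pi)$ is $1$ if the gap of $\Delta$ is open, and $0$ otherwise.
\end{thm}

By Proposition \ref{elem}(i) and (ii), we may assume that we are in one of the two cases of this section. On an irreducible summand $\Pi_0$ of $\Pi$, the operator $M(t)$ is $r$ times the tensor product of the normalized local operators. The factor $r$ is the product of
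$$\prod_{z=x+1}^{y}\ \prod_{(\rho,b)}\frac{L(z+t-\frac{b-1}2,\tau\times\rho)}{L(z+t+\frac{b+1}2,\tau\times\rho)},$$
where $(\rho,b)$ runs over the factors of $\Pi_0^{GL}$, and of
$$\prod_{z}\frac{L(2z+2t,\tau,r_G)}{L(2z+2t+1,\tau,r_G)}\ \prod_{z<z'}\frac{L(z+z'+2t,\tau\times\tau)}{L(z+z'+2t+1,\tau\times\tau)}.$$

The completed function $L(s,\tau\times\rho)$ has no zero outside $0<\re s<1$. Its only poles are simple poles at $0$ and $1$ when $\rho=\tau$ \cite{JS,Sh,MW1}. So the first product has $h$ poles at $z=y$ and, if $x\ge0$, a further $\mu$ poles at $z=x+1$. If $x=-1/2$, the second product has one pole. The only zeros come from the factors $L(1/2+t,\tau\times\rho)$ with $b=2z$.

At unramified places the normalized operator takes the spherical vector to the spherical vector, so $\nu_v\le0$. As the order of $M(t)$ is bounded, almost all $\nu_v$ vanish. The pole of $M(t)$ on $\Pi_0$ therefore has order
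$$\mu+h-\delta(x,y,\Pi_0).$$
This shows that $\delta\ge0$, and the theorem follows from Proposition \ref{inj}.

\section{The general case}

From now on $\pi$ is irreducible and $\Delta=[B,A]$ is good and positive. If $l\ge1$, we put
$$y=x_1,\qquad\Delta_1=[B,y],\qquad\Delta_2=[y+1,A],\qquad e_i=e(\Delta_i,\pi).$$
The segment $\Delta_1$ is elementary, and the gaps of $\Delta_2$ are the remaining gaps of $\Delta$. By Lemma \ref{sub}(i) and Proposition \ref{elem}, the order attached to a good positive segment and a discrete space is always finite.

\subsection{Additivity of the order}\label{additivity}

\begin{thm}\label{add}
We have $e(\Delta,\pi)=e_1+e_2$.
\end{thm}

Together with Lemma \ref{bad} and Theorem \ref{onegap}, this proves Theorem A by induction on $l$.

By Lemmas \ref{key} and \ref{sub}, $e_2\le e(\Delta,\pi)\le e_1+e_2$. So we may assume that $e_1=1$. We first suppose that $-B\notin J$.

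Put $V_1=V(\Delta_1,\pi)$. By Lemma \ref{sub}(i), it suffices to prove that
\begin{equation}\label{goal}
e(\Delta_2,V_1)\ge e_2+1.
\end{equation}
By Proposition \ref{elem}(iii), $V_1\subset U(y,\pi')$, where $\pi'$ is the space of remainders of $c_{[-y,y]}V_1$. Put $e'=e(\Delta_2,\pi')$. We distinguish two cases.

\medskip
\emph{First case: $e'\ge e_2$.} The word $[-y,y]$ contains neither $\tau(y+1)$ nor $\tau(-A)$. So in $c_{[-y,y]}E(t,\Delta_2,V_1)$ all the letters come from $V_1$. By Lemma \ref{pass}, this constant term has a pole of order $e'+1$. This gives \eqref{goal}.

\medskip
\emph{Second case: $e'<e_2$.} Put $C(t)=c_{\tau(-y)}E(t,\Delta_2,V_1)$. We show that $D_1C(t)$ has a pole of order at least $e_2$, and that $(D_1-t)C(t)$ has a pole of order at most $e'$. Their difference $tC(t)$ then has a pole of order at least $e_2$, which gives \eqref{goal}.

For the first assertion, put $w=[-y,-B]$. The map $D_1c_w$ is non-zero and log-free on $V_1$, with remainders in $\pi$. For $B\ge1/2$ this is Proposition \ref{inj}. For $B\le0$, we compose the map of that proposition with $c_{[B,-B]}$, which is injective and log-free on $U(-B,\pi)$. As $\pi$ is irreducible, the remainders span $\pi$. The word $w$ contains none of $\tau(y)$, $\tau(y+1)$, $\tau(-A)$. By Lemma \ref{pass}, $D_1c_wE(t,\Delta_2,V_1)$ has a pole of order $e_2$. Since $w$ begins with $\tau(-y)$, the first assertion follows.

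For the second, let $F(u,t)$ be the Eisenstein map on $\Delta_2|\det|^t\times[-y,y]|\det|^u\rtimes\pi'$. By Lemma \ref{sub}(ii),
$$\widetilde F(u,t)=(t^2-u^2)t^{e'}F(u,t)$$
is holomorphic at the origin. Its restrictions to the lines $u=\pm t$ are
$$\widetilde F(t,t)=2t^{e'+1}E(t,[-y,A],\pi')\circ p,\qquad\widetilde F(-t,t)=\widetilde F(t,t)\circ M(-t).$$
The second equality is the functional equation, $M$ being the operator for $[-y,y]\rtimes\pi'$.

Now $A\ne y$, and $\pi'$ does not have the word $\tau(-y)$ because $y\notin J(\pi')$. So $c_{\tau(-y)}E(t,[-y,A],\pi')$ consists of one term, on which $D_1$ acts by $t$. Therefore $(D_1-t)c_{\tau(-y)}\widetilde F(u,t)$ vanishes on both lines, and it is divisible by $t^2-u^2$. In other words,
$$t^{e'}(D_1-t)c_{\tau(-y)}F(u,t)$$
is holomorphic at the origin. Putting $u=0$ and using $V_1\subset U(y,\pi')$, we obtain the second assertion.

\medskip
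Finally suppose that $-B\in J$. We apply Lemma \ref{key} to the word $[B,-B]$, then the case just proved, then Proposition \ref{elem}(ii):
$$e(\Delta,\pi)\ge e([1-B,A],\pi)=e([1-B,y],\pi)+e_2=e_1+e_2 .$$
The theorem is proved.

\subsection{The leading term}

We now prove Theorem B. Put $V=V(\Delta,\pi)$. Its support is that of $\pi$ plus $\Delta+\Delta^\vee$. If this is a sum of blocks, a block is repeated exactly when $A\in J$ or $-B\in J$. In particular $V$ is not square integrable when $-B\in J$. By (L2) and Lemma \ref{cosocle}, Theorem B therefore follows from the next statement.

\begin{prop}
Suppose that $-B\notin J$. If all the gaps are open, $V$ is tempered and semisimple. Otherwise $V$ is not tempered.
\end{prop}

We use induction on $l$. If the first gap is not open, Lemmas \ref{key} and \ref{sub} show that $V$ has the positive word $[B,x_1]$. The same holds for any discrete space with $e([B,x_1],\cdot)=0$. If $l=0$ and the gap is open, we apply Proposition \ref{elem}.

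There remains the case $l\ge1$, $e_1=1$. We keep the notation of \ref{additivity}. Then $V=V^{(e_2+1)}(\Delta_2,V_1)$. Also $e'\le e_2$, because $e'+1\le e(\Delta_2,V_1)=e_2+1$.

Suppose that all the gaps are open, so that $e_2=l$. Since $y\notin J(\pi')$, we have $e'\le l-1$. Lemma \ref{sub}(ii) with $m=l-1$ gives $V\subset V^{(l)}([-y,A],\pi')$. For each irreducible summand of $\pi'$, the segment $[-y,A]$ has $l$ gaps. By Theorem A and induction, the contribution of that summand is zero, or else tempered and semisimple. So $V$ is tempered and semisimple.

Suppose now that some gap of $\Delta_2$ is not open. If $e'=e_2$, the first case of \ref{additivity} and Lemma \ref{pass} show that the remainders of $c_{[-y,y]}V$ span $V(\Delta_2,\pi')$. This space has the word $[y+1,x_2]$, because $y\notin J(\pi')$. So $V$ has the positive word $[-y,x_2]$.

If $e'<e_2$, then $tC(t)$ and $D_1C(t)$ have the same leading coefficient. By Lemma \ref{pass}, the remainders of $c_{[-y,-B]}V$ span $V(\Delta_2,\pi)$. By induction this space is not tempered. It therefore has a positive word $[\alpha,\beta]$, and $\beta>y$ by Lemma \ref{key}. So $V$ has the word $[-y,-B][\alpha,\beta]$, which contains $\tau(\beta)$ but not $\tau(-\beta)$. By (L1), $V$ is not tempered. This ends the proof.

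\subsection{Remarks on the poles}\label{remarks}

\begin{rem}
If $\pi$ is cuspidal, all the poles in $\re s>0$ are simple, for every $\tau$ and $a$.
\end{rem}

The proof of Proposition \ref{elem} shows that a gap $(x,y)$ with $y\in J$ can be open only if $\pi$ has the word $\tau(-y)$. So for cuspidal $\pi$ only the last gap can be open.

\begin{rem}
Poles of arbitrarily large order occur.
\end{rem}

Take $k=\mathbb Q$, $G$ symplectic and $\tau=1$. Let $\pi$ be the everywhere spherical residual representation attached in \cite{Mo1} to an odd number of distinct odd integers $b$. For a gap with $x\in J$, no central $L$-value occurs in $\delta$, and every $\nu_v$ is $\le0$. Since $\delta\ge0$, the gap is open. So for $B\ge1$ the order is the number of $x\in J$ with $B-1\le x<A$.

\begin{rem}
Theorem A determines the polar divisor, in the closed positive chamber, of the series induced from a discrete representation of any Levi subgroup.
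\end{rem}

By the first paragraph of \ref{two}, the order along a hyperplane $s_i=s_0$ is given by Theorem A. The orders along the hyperplanes $s_i\pm s_j=s_0$ are those for general linear groups, for which see \cite{GS}.

\section{Appendix}

\subsection{A surjectivity property of intertwining operators}

Here the groups are taken over a finite product of completions of $k$, and all representations have finite length. Let $\Delta$ be a representation of $GL(m)$, let $\omega$ be a representation of a product of general linear groups, and let $X$ be a representation of a classical group. Let $\Pi\to\omega\rtimes X$ be a morphism such that evaluation at $1$ maps $\Pi$ onto $\omega\otimes X$.

\begin{lem}\label{onto}
Suppose that the standard operator $R(t):\Delta|\det|^t\times\omega\rtimes X\to\omega\times\Delta|\det|^t\rtimes X$ is holomorphic at $0$. Then $R(0)$, followed by evaluation at $1$, maps $\Delta\rtimes\Pi$ onto $\omega\otimes(\Delta\rtimes X)$.
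\end{lem}

We pass to smooth globalizations. An element $f$ of $\Delta\rtimes\Pi$ is a section of a bundle with fibre $\Delta\otimes\Pi$ over the variety of isotropic $m$-planes. Let $Q$ be the parabolic subgroup from which $\omega\otimes(\Delta\rtimes X)$ is induced, and let $Y_0$ be the largest isotropic space in its flag.

The isotropic planes $Y\subset Y_0^\perp$ with $Y\cap Y_0=0$ form a locally closed $Q$-orbit $O$. It is an affine bundle over the variety $O_1$ of isotropic $m$-planes of $Y_0^\perp/Y_0$. For large $\re t$, the map of the lemma restricts $f$ to $O$, applies $\Pi\to\omega\otimes X$, and integrates along the fibres of $O\to O_1$. If the support of $f$ meets $\overline O$ in a compact subset of $O$, this description holds for all $t$ by analytic continuation.

Trivialize the bundles by a local section of $Q\to O$. A test function on $O$ times a fixed vector extends to a section $f$ of the kind just described. So the image contains every section over $O_1$ that is, in such a chart, a test function times a $K$-finite vector of $\omega\otimes\Delta\otimes X$. These sections span a dense subspace. The image of the $K$-finite vectors is thus a dense submodule of an admissible module, and the lemma follows.

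\subsection{An irreducibility property}

The argument below adapts the method of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which Lapid and M\'{\i}nguez \cite{LM} carried over to $p$-adic general linear groups. For $p$-adic representations of Arthur type, see also \cite{Mo3,At}.

\begin{lem}\label{cosocle}
Let $\Delta=[B,A]$ with $B\ge1/2$, and let $\pi$ be irreducible. For each place $v$, let $M_v^*$ be the leading coefficient at $t=0$ of the standard operator $M_v(t)$ on $\Delta_v|\det|^t\rtimes\pi_v$. Then $\ker M_v^*$ contains every proper submodule of $I_v=\Delta_v\rtimes\pi_v$. Hence a non-zero semisimple quotient of $\Delta\rtimes\pi$ is irreducible and isomorphic to $\otimes_v\mathrm{Im}\,M_v^*$.
\end{lem}

Let $\Sigma$ be a submodule of $I_v$. The standard operator on $\Delta_v|\det|^t\rtimes I_v$ maps $\Delta_v|\det|^t\rtimes\Sigma$ into $\Delta_v^\vee|\det|^{-t}\rtimes\Sigma$. It is the composite of three operators.

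The first exchanges $\Delta_v|\det|^t$ and $\Delta_v$. Its leading coefficient is a non-zero scalar, because $\Delta_v\times\Delta_v$ is irreducible: up to a twist it is unitarily induced \cite{Be,Ba}. The second is induced from $M_v(t)$. The third exchanges $\Delta_v$ and $\Delta_v^\vee|\det|^{-t}$. It is holomorphic at $0$, as in Lemma \ref{pass}, because $2B\ge1$; call its value $R$. Taking leading coefficients gives
$$R(\Delta_v\rtimes M_v^*\Sigma)\subset\Delta_v^\vee\rtimes\Sigma .$$

If $M_v^*\Sigma\ne0$, evaluation at $1$ maps it onto the irreducible representation $\Delta_v^\vee\otimes\pi_v$. By Lemma \ref{onto}, the left side then evaluates onto $\Delta_v^\vee\otimes I_v$. So $\Sigma=I_v$, which proves the first assertion.

A semisimple quotient of $\Delta\rtimes\pi$ is semisimple at each place, so the quotient map kills every $\ker M_v^*$. It therefore factors through the irreducible representation $\otimes_v\mathrm{Im}\,M_v^*$. This proves the second assertion.

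\end{document}
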